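\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,bm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\slp}{slp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CX}{\mathfrak C_{X_0,\bm n}}
\newcommand{\DH}{(\mathcal D,\mathcal H)}
\newcommand{\grd}{\mathfrak g^r_d}

\begin{document}

\title[Smoothing with arbitrarily many edges]{Smoothing of limit linear series on metrized complexes of pseudocompact type with arbitrarily many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Amini--Baker limit linear series are smoothable on a general metrized complex of pseudocompact type, with no bound on the number of edges joining two vertices. They are those satisfying a glueing condition, which asks that certain subspaces match after a diagonal change of coordinates. This was known for at most three edges. The proof rests on a Brill--Noether theorem for Osserman limit linear series, valid on a general curve of pseudocompact type with any dual graph and any chain structure. Examples show that the generality of the edge lengths and of the nodes is needed. As an application, on a generic chain with at most three edges between adjacent vertices, rational divisors of every rank lift to divisors of the same rank.
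\end{abstract}

\section{Introduction}

The limit linear series of Eisenbud and Harris \cite{EH} describe how linear series degenerate when a smooth curve becomes a curve of compact type. Two extensions to other nodal curves concern us here. Amini and Baker \cite{AB} define limit linear series on metrized complexes by a rank condition. Osserman \cite{O1} defines them by vanishing and glueing conditions. He proves a smoothing theorem for curves of \emph{pseudocompact type}, whose dual graph $G$ becomes a tree $\overline G$ when parallel edges are identified. That theorem applies when the space of limit linear series has the expected dimension $\rho=g+(r+1)(d-r-g)$.

Let $X_0$ be such a curve, let $\bm n$ be a chain structure (a positive integer length for each edge), and let $\CX$ be the associated metrized complex. X.~He \cite[Theorem 4.8]{H1} showed that a limit linear series on $\CX$ is smoothable if and only if it satisfies a \emph{weak glueing condition}, under three hypotheses: adjacent vertices are joined by at most three edges, the lengths are general, and the components are strongly Brill--Noether general. The bound on the number of edges comes from Osserman's dimension count \cite[Corollary 5.2]{O2}. The expected dimension is also known for a narrower family of curves with few nodes and general enriched structure \cite{O2}, and for general curves with two rational components, by Caporaso \cite{Cap} and Osserman \cite{O2} for $r\le 2$ and by He \cite{H2} for all $r$. For smoothability in rank one see also \cite{LM}.

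In this paper we remove the bound on the number of edges. A limit linear series gives, for each edge of $\overline G$ and each of finitely many \emph{levels}, two spaces of leading coefficients. The \emph{glueing condition} of Section 3 asks that some diagonal isomorphism make these spaces meet in a prescribed dimension. With at most three edges it is the weak glueing condition. A smoothing of $X_0$ has a constant $c_i$ at each node, and the \emph{$c$-glueing condition} asks in addition that the diagonal isomorphisms at different levels differ by powers of these constants.

\begin{thm}\label{main}
Fix $r$ and $d$. Let $X_0$ be a curve of pseudocompact type whose components satisfy the pointed Brill--Noether theorem and whose nodes are in general position on them. Let $\DH$ be a limit $\grd$ on $\CX$ with $\mathcal D$ rational.

$\mathrm{(1)}$ If $\bm n$ is $d$-general, then $\DH$ is smoothable if and only if it satisfies the glueing condition. In that case it is smoothable along every regular smoothing family.

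$\mathrm{(2)}$ For every $\bm n$, and every regular smoothing family with general constants $c$, the series $\DH$ is smoothable along this family if and only if it satisfies the $c$-glueing condition.
\end{thm}

See Theorem \ref{smoothing} for the precise statement. General components satisfy the hypothesis in characteristic $0$ or $p>d$, and in every characteristic if $\overline G$ is a chain. Being $d$-general excludes finitely many hyperplanes, and for at most three edges it is exactly the condition used in \cite{O2,H1}. The main step is the following (Theorem \ref{dimension}).

\begin{thm}\label{BN}
Let $X_0$ be as in Theorem \ref{main}. For every chain structure and multidegree, and for general constants $c$, the space of Osserman limit $\grd$s on $X_0$ is empty or of pure dimension $\rho$. If the chain structure is $d$-general, this holds for all $c$.
\end{thm}

To prove it we let each group of nodes collide, as in the proof of \cite[Theorem 3.3]{O2}, and degenerate the constants at the same time. This reduces the problem to the relative position of two Vandermonde flags, one of which is moved by the diagonal torus. The key point, Proposition \ref{flags}, is that this family of pairs of flags is versal, in the sense of \cite{CP,Pf}. It is proved by removing one node at a time, in the spirit of \cite{H2}.

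One would like Theorem \ref{main}(1) to hold without its remaining hypotheses, but it does not. In Section 5 we show that it fails for special lengths, even with general components and at most two edges. With six edges it fails for strongly Brill--Noether general components in special position, although these are allowed in \cite{H1} for three edges. With four or more edges the weak glueing condition is not sufficient.

In Section 6 we turn to the lifting of divisors from the metric graph $\Gamma$ of $(G,\bm n)$.

\begin{thm}\label{introlift}
Suppose that $X_0$ has rational components and genus $g$, that $\overline G$ is a chain, that adjacent vertices are joined by at most three edges, and that $\bm n$ is $(g-1)$-general. Then, in every regular smoothing family, every rational divisor class on $\Gamma$ lifts to a divisor class of the same rank.
\end{thm}

Such a result was proved for chains of loops in \cite{CJP}, and for three edges and rank at most one in \cite[Theorem 5.1]{H1}. Mascuch and Teixidor i Bigas \cite{MT} lift a divisor of positive rank on any graph of pseudocompact type to a divisor of positive rank on a suitable curve. The number three in Theorem \ref{introlift} cannot be increased.

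\subsection{Conventions and Notations}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$. Let $\widetilde K$ be the completion of $\overline K$, with valuation ring $\widetilde R$ and $\log|\pi|=-1$. The curve $X_0$ is a connected nodal curve over $\kappa$ of pseudocompact type and genus $g$, with smooth components $Z_v$ of genus $g_v$.

We orient $\overline G$. For an edge $e$ from $v$ to $v'$, let $E_e$ be the set of edges of $G$ over $e$, and put $m_e=|E_e|$. An edge $i\in E_e$ has length $n_i=\bm n(i)$, and its node identifies $P_i\in Z_v$ with $Q_i\in Z_{v'}$. We fix local parameters $z_i$ at $P_i$ and $z_i'$ at $Q_i$.

For a rational function $f$ on $\Gamma$, the coefficient of a point in $\dv f$ is the sum of the outgoing slopes, and $\slp_{i,v}f$ is the outgoing slope at $v$ along $i$. We write $V(-D)$ for the sections in $V$ vanishing on $D$. For $a=(a_0<\dots<a_r)$ we put $|a|=\sum(a_l-l)$. A set of negative dimension is empty. Over a valued field, the \emph{reduction} of a subspace of a coordinate space is the image of its integral vectors. It has the same dimension as the subspace.

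\section{Preliminaries}

We recall what we need from \cite{AB,O1,O2,H1}.

\subsection{Multidegrees and levels}
An \emph{admissible multidegree} is an integral divisor on $\Gamma$ whose restriction to each open edge is zero or a single chip. Fix one, $w_0$, of degree $d$. We assume that it is equivalent to an effective divisor, since otherwise there are no limit linear series. Let $w_v$ be the $v$-reduced divisor equivalent to $w_0$. Its coefficient $d_v$ at $v$ satisfies $0\le d_v\le d$.

Let $e$ go from $v$ to $v'$. \emph{Twisting} along $e$ moves the chip on each edge of $E_e$ one unit towards $v'$, taking a chip from $v$ if the open edge has none. It adds the divisor of a function equal to $1$ on the side of $v$ and to $0$ on the side of $v'$. Equivalent admissible multidegrees differ by twists and their inverses. For $j\in\mathbb Z$ let $w^j$ be the result of twisting $w_v$ $j$ times along $e$. Then $w_{v'}=w^b$ for some $b\ge0$ \cite[Proposition 2.8]{H1}.

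The $j$-th \emph{level} is the set $I_j\subset E_e$ of edges whose interior contains no chip of $w^j$. An edge $i$ lies in $I_j$ for $j$ in one residue class modulo $n_i$. Put
\[
D_j=\sum_{0\le j'<j}\ \sum_{i\in I_{j'}}P_i,\qquad D'_j=\sum_{j<j'\le b}\ \sum_{i\in I_{j'}}Q_i,\qquad N_e=\sum_{j=0}^b|I_j|.
\]
In the notation of \cite{H1} these divisors are $D^{e,v}_j$ and $D^{e,v'}_{b-j}$. For $0\le j\le b$, the coefficients of $w^j$ at $v$ and $v'$ are $d_v-\deg D_j$ and $d_{v'}-\deg D'_j$. Since $w^0$ and $w^b$ are effective and reduced, we have
\begin{equation}\label{degrees}
\deg D_b\le d_v<N_e,\qquad \deg D'_0\le d_{v'}<N_e .
\end{equation}
Counting chips gives $d=\sum_vd_v+\sum_e(m_e-N_e)$. Also $g=\sum_vg_v+\sum_e(m_e-1)$. Hence, with $\rho_v=g_v+(r+1)(d_v-r-g_v)$ and $\delta_e=(r+1)(N_e-r-1)$,
\begin{equation}\label{rho}
\rho=\sum_v\rho_v+\sum_e(m_e-1-\delta_e).
\end{equation}

\begin{defn}
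The chain structure $\bm n$ is \textbf{$d$-general} if, for every $e$ and every nonzero integer relation $\sum_{i\in E_e}x_in_i=0$, the number $\ell=\max_i|x_i|n_i$ satisfies $\sum_{i\in E_e}\lfloor \ell/n_i\rfloor>d$.
\end{defn}

This holds if there is no relation with $0<\sum|x_i|\le d$. When all $m_e\le3$, it is condition (II) of \cite[Corollary 5.2]{O2}.

\subsection{Limit linear series on metrized complexes}
The metrized complex $\CX$ is obtained from $\Gamma$ by replacing each vertex $v$ by $Z_v$. A divisor $\mathcal D$ on it has a part $\mathcal D_\Gamma$ on $\Gamma$ and parts $\mathcal D_v$ on the curves $Z_v$. A \emph{limit $\grd$} is an equivalence class of pairs $\DH$, where $\deg\mathcal D=d$ and $\mathcal H=(H_v)_v$ consists of $(r+1)$-dimensional spaces of rational functions on the $Z_v$, with respect to which $\mathcal D$ has rank $r$ \cite{AB}. It has \emph{multidegree} $w_0$ if some representative has $\mathcal D_\Gamma=w_0$.

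A \emph{pre-limit $\grd$} is a collection $(L_v,V_v)_v$ of $\mathfrak g^r_{d_v}$s on the curves $Z_v$ such that
\begin{equation}\label{pre}
\dim V_v(-D_{j+1})+\dim V_{v'}(-D'_j)\ge r+1\qquad\text{for all $e$ and }0\le j\le b.
\end{equation}
This restates the multivanishing condition (I) of \cite[Definition 2.15]{H1}.

\begin{thm}[{\cite[Corollary 3.11]{H1}}]\label{bijection}
Limit $\grd$s on $\CX$ of multidegree $w_0$ are in bijection with pre-limit $\grd$s. The series $\DH$ corresponds to $V_v=H_v$ and
$L_v=\mathscr O_{Z_v}\bigl(\mathcal D_v+\sum_i(\slp_{i,v}f)\,x_i\bigr)$,
where $\mathcal D_\Gamma+\dv f=w_v$ and $x_i\in Z_v$ is the node of the edge $i$ at $v$.
\end{thm}

Let $\mathfrak X$ be a strongly semistable model over $\widetilde R$ of a smooth curve, with metrized complex $\CX$. A $\grd$ on its generic fiber specializes to a limit $\grd$ \cite[Theorem 5.9]{AB}. A series arising in this way from some $\mathfrak X$ is \emph{smoothable}. At the node $i$ the model has a formal equation $z_iz_i'=\tilde c_i\pi^{n_i}$, where $\tilde c_i$ is a unit and the coordinates agree to first order with our local parameters. We call the residues $c_i\in\kappa^\times$ the \textbf{constants} of $\mathfrak X$.

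\subsection{Smoothing families}
Let $\widetilde X_0$ be obtained by inserting a chain of $n_i-1$ rational curves at each node $i$. A \emph{regular smoothing family} is a flat proper regular curve $X$ over $R$ with smooth generic fiber and special fiber $\widetilde X_0$. Such families exist \cite[Theorem B.2]{Bak}, and their constants can be prescribed, since the node parameters are among the coordinates of the versal deformation. Contracting the chains and extending scalars gives a model $\mathfrak X$. A series arising from this model is \emph{smoothable along $X$}.

The family $X$ defines twists of line bundles on $\widetilde X_0$. An \emph{Osserman limit $\grd$} is a line bundle $\mathscr L$ on $\widetilde X_0$ of multidegree $w_0$, together with a pre-limit $\grd$ in which $L_v$ is the restriction to $Z_v$ of the twist of multidegree $w_v$. It is subject to a further condition, which we recall in the proof of Proposition \ref{oss}.

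\begin{thm}[{\cite[Theorem 6.1]{O1}, \cite[Proposition 4.16]{O3}; see \cite[Lemma 4.5]{H1}}]\label{osssmooth}
Every component of the space of Osserman limit $\grd$s has dimension at least $\rho$. If the space has dimension $\rho$, then each of its points is the limit of a $\grd$ on $X_{\overline K}$, and this $\grd$ specializes to the corresponding limit linear series on $\CX$.
\end{thm}

Adjoining a root of $\pi$ and resolving multiplies $\bm n$ by an integer and inserts empty levels. It does not change the constants, $d$-generality, or the conditions defined below. So whenever $\mathcal D$ is rational we may, and do, assume that $\DH$ has an admissible multidegree.

\section{The glueing condition}

In this section we define the glueing conditions, compare them with Osserman's definition, and prove that they are necessary for smoothability.

Let $i\in I_j$ with $0\le j\le b$, and let $k_{ij}=\ord_{P_i}D_j$ and $k'_{ij}=\ord_{Q_i}D'_j$. Sections $s\in V_v(-D_j)$ and $s'\in V_{v'}(-D'_j)$ have leading coefficients
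\[
\ell_{ij}(s)=(s/z_i^{k_{ij}})(P_i)\in L_v|_{P_i},\qquad \ell'_{ij}(s')=(s'/z_i'^{\,k'_{ij}})(Q_i)\in L_{v'}|_{Q_i}.
\]
Let $U_j$ and $U'_j$ be the images of $(\ell_{ij})_{i\in I_j}$ and $(\ell'_{ij})_{i\in I_j}$. For isomorphisms $\phi_i\colon L_v|_{P_i}\to L_{v'}|_{Q_i}$, $i\in I_j$, put
\[
K_j(\phi)=\{(s,s')\in V_v(-D_j)\oplus V_{v'}(-D'_j):\ \phi_i\ell_{ij}(s)=\ell'_{ij}(s')\text{ for all }i\in I_j\}.
\]
Then
\begin{equation}\label{kernel}
\dim K_j(\phi)=\dim V_v(-D_{j+1})+\dim V_{v'}(-D'_{j-1})+\dim(\phi U_j\cap U'_j).
\end{equation}
This number does not change if all $\phi_i$ are multiplied by the same scalar.

\begin{defn}
A pre-limit $\grd$ satisfies the \textbf{glueing condition} if for every $e$ and every $0\le j\le b$ there is a $\phi$ with $\dim K_j(\phi)\ge r+1$. Given $c\in(\kappa^\times)^{E(G)}$, it satisfies the \textbf{$c$-glueing condition} if there are isomorphisms $\lambda_i\colon L_v|_{P_i}\to L_{v'}|_{Q_i}$, one for each node, such that
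\begin{equation}\label{cglue}
\dim K_j\bigl((c_i^{k_{ij}}\lambda_i)_{i\in I_j}\bigr)\ge r+1\qquad\text{for all $e$ and }0\le j\le b.
\end{equation}
We transfer these notions to limit linear series on $\CX$ by Theorem \ref{bijection}.
\end{defn}

\begin{rem}\label{weak}
By \eqref{kernel}, the inequality $\dim K_j(\phi)\ge r+1$ implies \eqref{pre}. It says that $\dim(\phi U_j\cap U_j')$ is at least
\[
\gamma_j=\max\{0,\ r+1-\dim V_v(-D_{j+1})-\dim V_{v'}(-D'_{j-1})\}.
\]
For a pre-limit linear series this is the number called $g_j$ in \cite[Remark 2.16]{H1}. So the glueing condition asks for $\gamma_j$-dimensional subspaces of $U_j$ and $U'_j$ that are related by a diagonal isomorphism. The weak glueing condition \cite[Definition 3.3]{H1} asks only that they have the same matroid. A line or a hyperplane is determined by its matroid up to the diagonal torus, so the two conditions agree when $|I_j|\le3$.
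\end{rem}

Call a sequence of subsets $I_0,\dots,I_b$ \emph{acyclic} if the bipartite graph joining $i$ to $j$ whenever $i\in I_j$ is a forest. In that case every function $(i,j)\mapsto\phi_{ij}$ from its edges to an abelian group can be written as
\begin{equation}\label{forest}
\phi_{ij}=\mu_i\theta_j .
\end{equation}

\begin{lem}\label{acyclic}
If $\bm n$ is $d$-general, then the levels over each $e$ are acyclic. Hence the glueing condition is equivalent to the $c$-glueing condition, for every $c$.
\end{lem}

\begin{proof}
A cycle consists of distinct $j_1,\dots,j_p$ and distinct $i_1,\dots,i_p$ with $i_s\in I_{j_s}\cap I_{j_{s+1}}$, the indices being taken modulo $p$. Then $j_{s+1}-j_s=x_sn_{i_s}$ with $x_s\ne0$. This gives a relation with $\ell\le b$. Each $i$ lies in at least $\lfloor b/n_i\rfloor$ of the levels $I_0,\dots,I_{b-1}$. So $\sum_i\lfloor\ell/n_i\rfloor\le\deg D_b\le d$ by \eqref{degrees}, a contradiction. For the last claim, trivialize the fibers and apply \eqref{forest} to $\phi_{ij}/c_i^{k_{ij}}$.
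\end{proof}

The data $(L_v,\lambda_i)$ define a line bundle on $X_0$ of multidegree $(d_v)_v$. Let $G^r_{w_0}(X_0,\bm n,c)$ be the space of such line bundles together with $(r+1)$-dimensional spaces $V_v\subset H^0(L_v)$ satisfying \eqref{cglue}.

\begin{prop}\label{oss}
For a regular smoothing family with constants $c$, the space of Osserman limit $\grd$s, with its reduced structure, is $G^r_{w_0}(X_0,\bm n,c)$.
\end{prop}

\begin{proof}
The twist $\mathscr L_j$ of multidegree $w^j$ restricts to $L_v(-D_j)$ on $Z_v$ and to $L_{v'}(-D'_j)$ on $Z_{v'}$. It is trivial on the chain over each $i\in I_j$. Transport along these chains gives isomorphisms $\phi_{ij}$ of leading coefficients, defined up to a scalar depending on $j$. Osserman's further condition is that $\dim(\phi U_j\cap U'_j)\ge \gamma_j$ for these isomorphisms \cite[Remark 2.16]{H1}. By Remark \ref{weak}, this condition and \eqref{pre} together are equivalent to $\dim K_j(\phi)\ge r+1$ for all $j$.

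We have $\mathscr L_{j+n_i}=\mathscr L_j\otimes\mathscr O_X(\Theta)$, where $\Theta$ is a vertical divisor equal to $\dv z_i'$ in a formal neighborhood of the chain over $i$. It contains $Z_v$ with multiplicity $n_i$ and does not contain $Z_{v'}$. The local generator $1/z_i'$ of $\mathscr O_X(\Theta)$ restricts to $1/z_i'$ on $Z_{v'}$. After multiplication by $\pi^{n_i}$, it restricts to $z_i/c_i$ on $Z_v$. So, if we use powers of $\pi$ to fix the scalars, we get $\phi_{i,j+n_i}=c_i\phi_{ij}$. That is, $\phi_{ij}=c_i^{k_{ij}}\lambda_i$.

Finally, the line bundles $\mathscr L$ form a torsor under the group of line bundles of multidegree zero on $X_0$. Tensoring by such a bundle multiplies $L_v$ by its restriction to $Z_v$ and $\lambda_i$ by its glueing map at $i$. So $\mathscr L\mapsto(L_v,\lambda_i)$ is an isomorphism of torsors. (For an edge $i$ lying in none of the levels, fix $\lambda_i$ arbitrarily for one $\mathscr L$.)
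\end{proof}

The next theorem refines \cite[Theorem 4.7]{H1}. It needs no generality hypothesis.

\begin{thm}\label{necessary}
If $\DH$ arises from a strongly semistable model with constants $c$, then it satisfies the $c$-glueing condition.
\end{thm}

\begin{proof}
Let $\DH$ be the specialization of $(D_\eta,H_\eta)$, where $H_\eta$ is a space of rational functions $h$ with $\dv h+D_\eta\geq0$. Write $|\cdot|_v$ for the norm attached to $Z_v$. We use the slope formula \cite[Theorem 4.4]{AB}: the divisor of $\log|h|$ on $\Gamma$ is the retraction of $\dv h$, and the normalized reduction of $h$ has order $-\slp_{i,v}\log|h|$ at $P_i$.

Fix $e$. Let $f_j$ satisfy $\mathcal D_\Gamma+\dv f_j=w^j$ and $f_j(v')=0$. Then $f_j(v)=f_0(v)+j$. Choose $\varpi_j=\varpi_0\pi^j$ with $\log|\varpi_j|=-f_j(v)$, and let
\[
M_j=\{h\in H_\eta:\ |\varpi_jh|_v\le1,\ |h|_{v'}\le1\}.
\]
Send $h\in M_j$ to the pair $(s,s')\in V_v\oplus V_{v'}$ consisting of the reductions of $\varpi_jh$ at $v$ and of $h$ at $v'$. The space $H_\eta$ has an orthonormal basis for each of the two norms \cite[Lemma 4.3]{AB}. So the image of $M_j$ is the reduction of an $(r+1)$-dimensional subspace of $\widetilde K^{2r+2}$, and has dimension $r+1$. We show that it lies in the space $K_j$ of \eqref{cglue}, for suitable $\lambda_i$.

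Let $0\neq h\in M_j$ and $\psi=\log|h|-f_j$. Then $\psi(v),\psi(v')\le0$ and $\dv\psi+w^j\ge0$. So along any edge $i\in E_e$ the slope of $\psi$ drops by at most one in total. If $s\ne0$, then $\psi(v)=0$, and a positive initial slope would force $\psi(v')>0$. Hence $\ord_{P_i}s\ge-\slp_{i,v}f_j$, where $s$ is viewed as a rational function. By Theorem \ref{bijection} this says that $s\in V_v(-D_j)$. In the same way $s'\in V_{v'}(-D'_j)$.

Now let $i\in I_j$. The formal fiber of the node $i$ is an open annulus $A_i$ with coordinate $z_i$. Take a rational function of $z_i$ whose divisor on $A_i$ is $D_\eta|_{A_i}$. Since $w^j$ has no chip inside $i$, we can multiply it by a monomial to get a function $u_{ij}$ with $\log|u_{ij}|=-f_j$ on the edge. Then $u_{ij}h$ is a Laurent series on $A_i$, of norm at most one at both ends. Its reductions at the two ends are power series in $z_i$ and $z_i'$ with the same constant term. This is an equation
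\[
\alpha_{ij}\ell_{ij}(s)=\beta_{ij}\ell'_{ij}(s'),
\]
where $\alpha_{ij}$ and $\beta_{ij}$ are the leading coefficients of the reductions of $u_{ij}/\varpi_j$ at $v$ and of $u_{ij}$ at $v'$. They are nonzero and do not depend on $h$.

On the edge $i$ we have $f_{j+n_i}-f_j=-\log|z_i'|$. So we may take $u_{i,j+n_i}=u_{ij}z_i'$, and then $u_{i,j+n_i}/\varpi_{j+n_i}=(u_{ij}/\varpi_j)\,\tilde c_i/z_i$. Thus $\alpha_{i,j+n_i}=c_i\alpha_{ij}$ and $\beta_{i,j+n_i}=\beta_{ij}$. Therefore $\alpha_{ij}/\beta_{ij}=c_i^{k_{ij}}\lambda_i$ with $\lambda_i$ independent of $j$.
\end{proof}

\section{The dimension of the space of limit linear series}

Fix $r$, $d$ and $G$. We say that the curves $Z_v$ \emph{satisfy the pointed Brill--Noether theorem} if each $Z_v$ has distinct points $p_{e,v}$, one for each edge $e$ of $\overline G$ at $v$, with the following property.
\begin{itemize}
\item[(BN)] For all $d'\le d$ and all sequences $a^e$, the $\mathfrak g^r_{d'}$s on $Z_v$ with vanishing sequence at least $a^e$ at each $p_{e,v}$ form a space of dimension at most $g_v+(r+1)(d'-r-g_v)-\sum_e|a^e|$.
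\end{itemize}
This is implied by strong Brill--Noether generality for some choice of marked points. It holds for general $Z_v$ if the characteristic is $0$ or greater than $d$, or if $v$ has valence at most two in $\overline G$ \cite[Theorem 3.3]{O2}.

Choose rational functions $z_{e,v}$ with a simple zero at $p_{e,v}$. We use $z_{e,v}-z_{e,v}(P_i)$ as the local parameter at $P_i$, and similarly at $Q_i$. The choices of $(P_i,Q_i,c_i)_{i\in E(G)}$ then form an open subset $\mathcal B$ of a product of irreducible curves. Another choice of local parameters only rescales the $c_i$ and $\lambda_i$.

\begin{thm}\label{dimension}
Suppose that the $Z_v$ satisfy $\mathrm{(BN)}$. There is a dense open subset $\mathcal U\subset\mathcal B$ such that, for all points of $\mathcal U$, all $\bm n$ and all $w_0$ of degree $d$,
\[
\dim G^r_{w_0}(X_0,\bm n,c)\le\rho .
\]
If $\bm n$ is $d$-general and the nodes come from a point of $\mathcal U$, then this holds for all $c$.
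\end{thm}

With Proposition \ref{oss} and Theorem \ref{osssmooth}, this gives Theorem \ref{BN}. We first prove two results in genus zero.

\subsection{Two Vandermonde flags}
For distinct $x_1,\dots,x_m$, let $F(x)$ be the flag with
\[
F_a(x)=\{(f(x_1),\dots,f(x_m)):\ \deg f<a\}.
\]
Let $\mathfrak b(x)\subset\mathfrak{gl}_m$ be its stabilizer and $\mathfrak u(x)$ the set of nilpotent elements of $\mathfrak b(x)$. Let $\mathfrak t$ be the space of diagonal matrices.

\begin{prop}\label{flags}
For general $x,y\in\kappa^m$ and every invertible diagonal matrix $\lambda$, we have
\[
\mathfrak t+\lambda\mathfrak b(x)\lambda^{-1}+\mathfrak b(y)=\mathfrak{gl}_m.
\]
\end{prop}

\begin{proof}
The pairs $(x,y)$ for which the statement fails form a constructible set. So we may assume that the $x_i$ and $y_i$ are algebraically independent, and work over $\Bbbk=\overline{\kappa(x,y)}$. Under the trace pairing, the orthogonal complement of the left side consists of the matrices in $\lambda\mathfrak u(x)\lambda^{-1}\cap\mathfrak u(y)$ with zero diagonal.

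The \emph{cycle products} of a matrix $A$ are the products $A_{i_1i_2}A_{i_2i_3}\cdots A_{i_pi_1}$, with $p\ge1$ and the indices distinct. Write $A\approx B$ if $A$ and $B$ have the same cycle products. This holds when they are conjugate by a diagonal matrix, and it implies that they have the same characteristic polynomial. It suffices to prove the following claim.

\smallskip
\emph{Claim. If $A\in\mathfrak u(x)$ and $B\in\mathfrak u(y)$ have zero diagonal and $A\approx B$, then $A=0$.}
\smallskip

We need two facts. Put $\omega_j(x)=\prod_{i\ne j}(x_j-x_i)^{-1}$. By Lagrange interpolation, the annihilator of $F_a(x)$ consists of the row vectors $(h(x_j)\omega_j(x))_j$ with $\deg h<m-a$. For a polynomial $\Phi$ in two variables, let $[\Phi]_x=(\Phi(x_i,x_j)\omega_j(x))_{i,j}$. It follows that, in terms of total degree,
\[
\mathfrak b(x)=\{[\Phi]_x:\deg\Phi\le m-1\},\qquad \mathfrak u(x)=\{[\Phi]_x:\deg\Phi\le m-2\}.
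\]

Next, given a non-archimedean absolute value, let $\|\cdot\|$ denote the largest absolute value of an entry or coefficient. Let $\varrho(A)$ be the maximum of $|A_{i_1i_2}\cdots A_{i_pi_1}|^{1/p}$ over all cycle products. If the $x_i$ are integral with distinct residues, then
\begin{equation}\label{norm}
\varrho([\Phi]_x)=\|[\Phi]_x\|=\|\Phi\|\qquad(\deg\Phi\le m-1).
\end{equation}
The second equality holds because the Vandermonde matrix is invertible over the valuation ring. For the first, scale so that the norm is one. If all cycle products of the reduction vanished, the reduction would be strictly triangular for some ordering of the coordinates. But it is nonzero and preserves $F(\bar x)$, which is opposite to every coordinate flag. This is impossible. Taking the trivial absolute value, we also see that a nonzero element of $\mathfrak b(x)$ has a nonzero cycle product.

We prove the claim by induction on $m$. For $m=1$ it is trivial. Let $m\ge2$, and suppose that $A=[\Phi]_x\ne0$ and $B=[\Psi]_y$ are a counterexample. Let $x',y'$ be obtained by omitting $x_m,y_m$, and let $A',B'$ be obtained by omitting the last row and column. Then $A'\approx B'$, and
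\begin{equation}\label{sub}
A'=[\Phi]_{x'}\diag(x_j-x_m)^{-1},\qquad B'=[\Psi]_{y'}\diag(y_j-y_m)^{-1},
\end{equation}
with $[\Phi]_{x'}\in\mathfrak b(x')$ and $[\Psi]_{y'}\in\mathfrak b(y')$.

\emph{Step 1: we send $x_m$ to infinity.} Choose an absolute value on $\Bbbk$ that is trivial on $\Bbbk_1=\overline{\kappa(x',y)}$ and has $T=|x_m|>1$. Its residue field is $\Bbbk_1$. Scale $A$ and $B$ so that $\varrho(A)=\varrho(B)=1$. By \eqref{norm} and \eqref{sub},
\[
\varrho(B')=\|B'\|=\|\Psi\|=\varrho(B)=1,\qquad \|\Phi\|/T=\|A'\|=\varrho(A')=\varrho(B')=1 .
\]
So $A'$ reduces to a nonzero $A_1\in\mathfrak b(x')$, and $B'$ reduces to some $B_1\in\mathfrak b(y')\diag(y_j-y_m)^{-1}$. They have zero diagonal, and $A_1\approx B_1$.

\emph{Step 2: $A_1$ is nilpotent.} Write
$A=\left(\begin{smallmatrix}A'&u\\ w&0\end{smallmatrix}\right)$.
Conjugating by $\diag(1,\dots,1,\theta)$ rescales $u$ and $w$ by inverse factors. If $\|u\|\|w\|<1$, then a conjugate of the nilpotent matrix $A$ reduces to $A_1\oplus0$, and we are done. So suppose that $\|u\|\|w\|\ge1$.

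Let $f=\Phi(\cdot,x_m)$ and $h=\Phi(x_m,\cdot)$. Then
\[
u_i=f(x_i)\,\omega_m(x),\qquad w_j=h(x_j)\,\omega_j(x')/(x_j-x_m),
\]
so $\|u\|=\|f\|T^{1-m}$ and $\|w\|=\|h\|T^{-1}$. Let $\bar f$ and $\bar h$ be the reductions of $f$ and $h$ after scaling them to norm one, and let $a$ and $a'$ be their degrees. The coefficient of degree $a$ in $f$ has absolute value $\|f\|$, and it is a polynomial in $x_m$ of degree at most $m-2-a$ whose coefficients are coefficients of $\Phi$. As $\|\Phi\|=T$, we get $\|f\|\le T^{m-1-a}$. Likewise $\|h\|\le T^{m-1-a'}$. Hence
\[
1\le\|u\|\|w\|\le T^{m-2-a-a'},\qquad\text{so}\qquad a+a'\le m-2 .
\]
Therefore some $x_i$ with $i<m$ is not a root of $\bar f\bar h$. For this $i$ we have $\|u\|\|w\|=|u_iw_i|\le\varrho(A)^2=1$.

After conjugating, we may now assume that $\|u\|=\|w\|=1$. The reduction $\bar A$ is nilpotent. Moreover $\bar u\in F_{a+1}(x')$, and $\bar w$ annihilates $F_a(x')$ because $a'<m-1-a$. So $\bar A$ preserves $F_p(x')$ for $p\le a$, and preserves the sum of $F_p(x')$ and the last coordinate line for $p\ge a+1$. It follows that $A_1$ acts by zero on $F_p(x')/F_{p-1}(x')$ for all $p\ne a+1$. Its trace is zero, so it acts by zero for $p=a+1$ as well. Thus $A_1\in\mathfrak u(x')$.

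\emph{Step 3: we send $y_m$ to infinity.} Choose an absolute value on $\Bbbk_1$ that is trivial on $\overline{\kappa(x',y')}$ and has $|y_m|>1$. Scale so that $\varrho(A_1)=\varrho(B_1)=1$. By \eqref{norm}, both matrices have norm one. They reduce to a nonzero $A_2\in\mathfrak u(x')$ and to some $B_2\in\mathfrak b(y')$, with zero diagonals and $A_2\approx B_2$. Then $B_2$ is nilpotent, so $B_2\in\mathfrak u(y')$. This contradicts the induction hypothesis.
\end{proof}

\subsection{Glueing two spaces of polynomials}
Let $J_0,\dots,J_b$ be nonempty subsets of $\{1,\dots,m\}$. Put $N=\sum|J_j|$ and $\delta=(r+1)(N-r-1)$. Take $x,y\in\kappa^m$ such that Proposition \ref{flags} holds for all pairs of corresponding subtuples. For subspaces $W,W'\subset\kappa[X]_{<N}$ we define $D_j$, $D'_j$ and $K_j$ as before, using the levels $J_j$, the points $P_i=x_i$ and $Q_i=y_i$, and the local parameters $X-x_i$ and $X-y_i$.

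\begin{lem}\label{polys}
Suppose that $J_0,\dots,J_b$ is acyclic, and let $a,a'$ be strictly increasing sequences of length $r+1$ in $[0,N-1]$. Consider the $\lambda\in\mathbb T=(\kappa^\times)^m$ for which there are $(r+1)$-dimensional $W,W'$ with
\[
\dim(W\cap\kappa[X]_{\le a_l})\ge l+1,\quad \dim(W'\cap\kappa[X]_{\le a'_l})\ge l+1,\quad \dim K_j\bigl((\lambda_i)_{i\in J_j}\bigr)\ge r+1
\]
for all $l$ and $j$. These $\lambda$ lie in a closed subset of dimension at most $m-\delta+|a|+|a'|$.
\end{lem}

\begin{proof}
Let $\Lambda=\bigoplus_j\kappa^{J_j}$. The torus $\mathbb T$ acts on it by multiplying the coordinate $(i,j)$ by $\lambda_i$. For $S\subset\kappa[X]_{<N}$, let $\gr S\subset\Lambda$ be the direct sum of the spaces of leading coefficients of the $S(-D_j)$. Define $\gr'S$ in the same way using the $D'_j$. These operations preserve dimensions and inclusions. So $F_p=\gr\kappa[X]_{<p}$ and $F'_p=\gr'\kappa[X]_{<p}$ are complete flags in $\Lambda$.

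The flag $F$ fills the summands of $\Lambda$ in increasing order of $j$, and $F'$ fills them in decreasing order. On $\kappa^{J_j}$ they induce diagonal translates of the Vandermonde flags of $(x_i)_{i\in J_j}$ and $(y_i)_{i\in J_j}$. Let $\mathrm{Fl}$ be the flag variety of $\Lambda$. We claim that the map
\[
\mathrm{GL}(\Lambda)\times\mathbb T\to\mathrm{Fl}\times\mathrm{Fl},\qquad(M,\lambda)\mapsto(M\lambda F,MF')
\]
is smooth. Its differential is onto if the stabilizers of $\lambda F$ and $F'$, together with $\operatorname{Lie}\mathbb T$, span $\mathfrak{gl}(\Lambda)$. The two stabilizers supply all off-diagonal blocks, and the matrices that are scalar on each summand. By \eqref{forest} for the additive group, these scalars and $\operatorname{Lie}\mathbb T$ span all diagonal matrices. Proposition \ref{flags} then gives each diagonal block. This proves the claim.

The Schubert variety $\Omega_a(F)=\{U:\dim(U\cap F_{a_l+1})\ge l+1\text{ for all }l\}$ in $\mathrm{Gr}(r+1,\Lambda)$ has dimension $|a|$. Let $\Sigma\subset\mathrm{Fl}\times\mathrm{Fl}$ be the closed invariant set of pairs of flags whose Schubert varieties $\Omega_a$ and $\Omega_{a'}$ meet. It is the image of an incidence variety of dimension $2\dim\mathrm{Fl}-\delta+|a|+|a'|$, as one sees by projecting the latter to the Grassmannian. By smoothness, the set of $\lambda$ with $(\lambda F,F')\in\Sigma$ has codimension at least $\delta-|a|-|a'|$.

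It remains to show that each $\lambda$ in the statement lies in this set. Write $U=\lambda\gr W=\bigoplus U_j$ and $U'=\gr'W'=\bigoplus U'_j$. Then $U\in\Omega_a(\lambda F)$ and $U'\in\Omega_{a'}(F')$. By \eqref{kernel},
\[
\sum_{k>j}\dim U_k+\dim(U_j\cap U'_j)\ge\sum_{k\ge j}\dim U'_k .
\]
Each $F'_p$ has the form $S\oplus\bigoplus_{k>j}\kappa^{J_k}$ with $S\subset\kappa^{J_j}$. Since
\[
\dim(U_j\cap S)\ge\dim(U_j\cap U_j')+\dim(U'_j\cap S)-\dim U'_j,
\]
we get $\dim(U\cap F'_p)\ge\dim(U'\cap F'_p)$. So $U$ also lies in $\Omega_{a'}(F')$.
\end{proof}

\subsection{Proof of Theorem \ref{dimension}}
We discard the empty levels, which can only enlarge the space. By \eqref{degrees} we have $N_e\le d+m_e$. So there are only finitely many possibilities for the degrees $d_v$ and the sequences of levels, whatever $\bm n$ and $w_0$ are, and we may fix one of them.

Choose Poincar\'e bundles on the $Z_v$. The tuples $((L_v,V_v)_v,(\lambda_i)_i)$ form a torsor $\mathcal T$ under $\mathbb G_m^{E(G)}$ over $\prod_vG^r_{d_v}(Z_v)$. The inequalities \eqref{cglue} are rank conditions, and define a closed subset $Y\subset\mathcal T$. The isomorphism classes of line bundles on $X_0$ correspond to the orbits obtained by rescaling the $L_v$, and these orbits have dimension $|E(\overline G)|$. By \eqref{rho}, we must therefore show that
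\begin{equation}\label{goal}
\dim Y\le\sum_v\rho_v+\sum_e(m_e-\delta_e).
\end{equation}
The set of points of $\mathcal B$ where this holds is constructible. So it suffices to prove \eqref{goal} for a Zariski dense set of points over $\mathbb K=\overline{\kappa((t))}$. Let $\mathbb O$ be the valuation ring of $\mathbb K$, and fix a compatible system of roots of $t$.

\emph{Step 1: the choice of parameters.} For each $e$, number $E_e$ as $1,\dots,m_e$, and choose $x,y\in\kappa^{m_e}$ as in Section 4.2. Take points $P_i\in Z_v(\mathbb O)$ reducing to $p_{e,v}$, and $Q_i\in Z_{v'}(\mathbb O)$ reducing to $p_{e,v'}$, such that $\xi_i=z_{e,v}(P_i)/t$ reduces to $x_i$ and $\eta_i=z_{e,v'}(Q_i)/t$ reduces to $y_i$. Use the local parameters $z_{e,v}/t-\xi_i$ and $z_{e,v'}/t-\eta_i$. With respect to these, take $c_i\in t^{\epsilon_i}(1+t\mathbb O)$, where $\epsilon_i=N_e^{\,i}$. Each of $P_i$, $Q_i$ and $c_i$ has infinitely many choices, independently of the others, so these parameters are Zariski dense.

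Let $Y_1$ be an irreducible component of $Y$ over $\mathbb K$, and pick a point of $Y_1$. Its linear series extend over $\mathbb O$, since $G^r_{d_v}(Z_v)$ is proper. Each $\lambda_i$ then has a valuation $\nu_i$. Translate $Y_1$ by $(t^{-\nu_i})_i$ and take its closure in the torsor $\mathcal T$ over $\mathbb O$. The special fiber $Y_0$ of the closure is nonempty. By flatness it has dimension $\dim Y_1$, and each of its closed points lifts to an $\mathbb O$-point. So each closed point $((\bar L_v,\bar V_v),(\bar\lambda_i))$ of $Y_0$ is the reduction of $((L_v,V_v),(t^{-\nu_i}\lambda_i))$ for a point of $Y_1$ with the same valuations $\nu_i$.

\emph{Step 2: the levels split.} Fix $e$ and write $N=N_e$. Partition each $I_j$ according to the valuation $\nu_i+k_{ij}\epsilon_i$ of $\phi_{ij}=c_i^{k_{ij}}\lambda_i$, and list the parts in order of increasing valuation. Concatenating over $j$ gives a sequence $J_\bullet$ of total size $N$, which does not depend on the point of $Y_0$.

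This sequence is acyclic. Indeed, the valuations of two parts containing $i$ differ by $h\epsilon_i$, with $h$ an integer and $0<|h|<N$. A cycle would give a nontrivial relation $\sum h_iN^i=0$ with all $|h_i|<N$, which is impossible.

\emph{Step 3: passage to polynomials.} Take a point of $Y_0$ and a lift as above. Let $a$ and $a'$ be the vanishing sequences of $\bar V_v$ at $p_{e,v}$ and of $\bar V_{v'}$ at $p_{e,v'}$. Trivialize $L_v$ and $L_{v'}$ over $\mathbb O$ near these points, lifting fixed bases of the two fibers, so that the $\lambda_i$ become scalars.

Write $z=z_{e,v}$. The coordinate ring of the relative divisor $D_{b+1}$ is the quotient of $\mathbb O[z]$ by a monic polynomial of degree $N$ that reduces to $z^N$. So each integral section $s\in V_v$ restricts to a polynomial $\sum_{p<N}s_pz^p$ with $s_p\in\mathbb O$, which reduces to the Taylor polynomial of $\bar s$. As $N>d_v$, this restriction is injective. Substituting $z=tX$ identifies $V_v$ with a subspace $W\subset\mathbb K[X]_{<N}$. This identification preserves vanishing along the $D_j$ and leading coefficients, where $P_i$ becomes $X=\xi_i$. Define $W'$ in the same way, and let $\bar W,\bar W'\subset\kappa[X]_{<N}$ be the reductions.

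Take $l+1$ integral sections whose reductions vanish to orders $a_0,\dots,a_l$. Any primitive $\mathbb O$-combination $s$ of them has a unit coefficient $s_p$ with $p\le a_l$. In $\sum s_pt^pX^p$, every term of degree greater than $a_l$ is strictly smaller than that term. Hence $\dim(\bar W\cap\kappa[X]_{\le a_l})\ge l+1$. The same holds for $\bar W'$ and $a'$.

Now let $J\subset I_j$ be a part, with valuation $\theta$. The space $K_j(t^{-\theta}\phi)\subset W\oplus W'$ has dimension at least $r+1$, and so does its reduction. Let $(f,f')$ be an integral element of it. The leading coefficients of $f$ and $f'$ are integral, and $t^{-\theta}\phi_{ij}\ell_{ij}(f)=\ell'_{ij}(f')$. Reducing this equation, we find that
\[
\begin{array}{ll}
\ell_{ij}(\bar f)=0&\text{if $i\in I_j$ lies in a part before $J$},\\[2pt]
\bar\lambda_i\ell_{ij}(\bar f)=\ell'_{ij}(\bar f')&\text{if $i\in J$},\\[2pt]
\ell'_{ij}(\bar f')=0&\text{if $i\in I_j$ lies in a part after $J$}.
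\end{array}
\]
So $(\bar f,\bar f')$ lies in the space $K$ attached to the term $J$ of the sequence $J_\bullet$. Thus $\bar W$, $\bar W'$ and $(\bar\lambda_i)_{i\in E_e}$ satisfy the hypotheses of Lemma \ref{polys}.

\emph{Step 4: the count.} Stratify $Y_0$ by the vanishing sequences $a^e,a'^e$ at all the points $p_{e,v}$. By (BN), the image of a stratum in $\prod_vG^r_{d_v}(Z_v)$ has dimension at most $\sum_v\rho_v-\sum_e(|a^e|+|a'^e|)$. By Lemma \ref{polys}, its fibers have dimension at most $\sum_e(m_e-\delta_e+|a^e|+|a'^e|)$. Adding these bounds gives \eqref{goal}.

Finally, suppose that $\bm n$ is $d$-general. By Lemma \ref{acyclic} and \eqref{forest} we can write $c_i^{k_{ij}}=\mu_i\theta_j$ over each $e$. Then $\lambda_i\mapsto\mu_i\lambda_i$ identifies the space for $c$ with the space for the constants $1$. So its dimension does not depend on $c$. \qed

\section{Smoothing of limit linear series on metrized complexes}

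We can now prove the precise form of Theorem \ref{main}.

\begin{thm}\label{smoothing}
Suppose that the components of $X_0$ satisfy $\mathrm{(BN)}$ and that its nodes come from a point of the set $\mathcal U$ of Theorem \ref{dimension}. Let $\bm n$ be a chain structure, and let $\DH$ be a limit $\grd$ on $\CX$ with $\mathcal D$ rational.

$\mathrm{(1)}$ If $\bm n$ is $d$-general, the following are equivalent:
\begin{itemize}
\item[(a)] $\DH$ is smoothable;
\item[(b)] $\DH$ satisfies the glueing condition;
\item[(c)] $\DH$ is smoothable along every regular smoothing family with special fiber $\widetilde X_0$.
\end{itemize}

$\mathrm{(2)}$ For any $\bm n$, let $X$ be a regular smoothing family whose constants $c$ lie in the fiber of $\mathcal U$ over the nodes of $X_0$. Then $\DH$ is smoothable along $X$ if and only if it satisfies the $c$-glueing condition.
\end{thm}

\begin{proof}
In (2), necessity is Theorem \ref{necessary}. Conversely, a series satisfying the $c$-glueing condition comes from an Osserman limit linear series, by Proposition \ref{oss}. The space of these has dimension $\rho$ by Theorem \ref{dimension}, so Theorem \ref{osssmooth} applies.

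In (1), (a) implies (b) by Theorem \ref{necessary}. If (b) holds, then the $c$-glueing condition holds for every $c$, by Lemma \ref{acyclic}. The dimension bound also holds for every $c$, so the same argument gives (c). Finally, (c) implies (a) because regular smoothing families exist.
\end{proof}

The rest of this section tests the hypotheses of (1). We first show that the glueing condition cannot be replaced by the weak one.

\begin{ex}\label{four}
Let $X_0$ consist of two rational curves meeting in $m\ge4$ points. Take any $\bm n$, and let $w_0=v+v'$. Then $b=0$ and $I_0=E_e$. The only pre-limit $\mathfrak g^1_2$ has the complete series of degree one on each component. Here $\gamma_0=2$, and $U_0$ and $U'_0$ both have the uniform matroid, so the weak glueing condition holds. The glueing condition holds only if an isomorphism $Z_v\to Z_{v'}$ takes each $P_i$ to $Q_i$. So for general nodes the series is not smoothable.
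\end{ex}

For the other two examples let $R=\mathbb C[[\pi]]$. We use the following dimension count.

\begin{lem}\label{count}
Let $M\subset\mathcal M_g$ be a closed subvariety. Let $S$ be an irreducible family of stable curves with dual graph $G$, depending on $s$ moduli. Let $E'\subset E(G)$ satisfy $s+|E'|>\dim M$. Then for general $X_0\in S$, and for all $\bm n$ such that $(n_i)_{i\in E'}$ avoids finitely many hyperplanes, no curve in $M(\widetilde K)$ has a model with metrized complex $\CX$.
\end{lem}

\begin{proof}
Work on an affine \'etale chart of $\overline{\mathcal M}_g$ at a general point of $S$. Choose regular functions $t_i$, $i\in E'$, that are the parameters of the nodes. Choose also $s$ regular functions $u$ that are algebraically independent on $S$. On the preimage of $M$ these functions satisfy a nontrivial polynomial relation $\sum_\alpha p_\alpha(u)t^\alpha=0$, with all $p_\alpha\neq0$. For general $X_0$ no $p_\alpha(u)$ vanishes at $X_0$. A model as in the statement gives an $\widetilde R$-point of the chart at which each $p_\alpha(u)$ is a unit and $t_i$ has valuation $n_i$. Two of the numbers $\sum_i\alpha_in_i$ must then coincide.
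\end{proof}

A curve of genus $g\ge7$ with a $\mathfrak g^2_6$ is hyperelliptic, trigonal, bielliptic or birational to a plane sextic. Hence the locus $M_g$ of such curves has dimension at most $\max\{2g+1,g+9\}$. This is $16$ for $g=7$ and $17$ for $g=8$.

\begin{ex}[Special lengths]
Let $X_0$ be a chain $Z_0,Z_1,Z_2,Z_3$, where $Z_0$ and $Z_3$ are general pointed curves of genus $3$, and $Z_1$ and $Z_2$ are rational. On each rational curve, the point $\infty$ is attached to the neighboring curve of genus $3$, and the points $0,1$ are attached to the points $0,1$ of the other rational curve. This is a general curve of genus $7$ with its dual graph. Give the two parallel edges the same length $n$, and let $w_0=5v_0+v_2$. All $d_v$ equal $5$. The nonempty middle levels are $j=0,n,2n$, and each contains both edges.

On $Z_1$ and $Z_2$ take $\langle1,q,q^2\rangle\subset H^0(\mathscr O(5))$, where $q=X(X-1)$. Its vanishing sequence at $\infty$ is $(1,3,5)$. On $Z_0$ and $Z_3$, with node $p$, take $|4p+p'|$, where $2p+p'$ is contained in a canonical divisor. This is a $\mathfrak g^2_5$ with vanishing sequence at least $(0,2,4)$ at $p$. So we have a pre-limit $\mathfrak g^2_6$. With $q$ as the local parameter at the middle nodes, $U_j$ and $U'_j$ are spanned by $(1,1)$ at each of the three levels. So the glueing condition holds, and even the $c$-glueing condition for $c=1$.

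Apply Lemma \ref{count} to $M_7$, with $s=14$ and with $E'$ consisting of the two bridges and one middle edge. As $14+3>16$, the series is not smoothable when these three lengths are general. So smoothability here requires a relation involving the lengths of the bridges, as with the well-spacedness conditions used in \cite{JR}.
\end{ex}

\begin{ex}[Special nodes]
Let $X_0$ be a chain $Z_0,Z_1,Z_2$, where $Z_0$ is a general pointed curve of genus $3$, attached to $\infty\in Z_1=\mathbb P^1$. Glue six general points $x_i\in Z_1$ to the same six points of $Z_2=\mathbb P^1$. The genus is $8$, and all components are strongly Brill--Noether general by \cite[Theorem 3.3]{O2}.

Let $w_0=4v_0+2v_2$. Then $(d_v)=(4,4,2)$, and over the second edge of $\overline G$ we have $b=0$ and $|I_0|=6$. Take the canonical series on $Z_0$, and the polynomials of degree at most two on $Z_1$ and $Z_2$. This is a pre-limit $\mathfrak g^2_6$. It satisfies the glueing condition, since $U_0=U'_0=F_3(x)$. These curves depend on $7+4=11$ moduli and have $7$ nodes, and $11+7>17$. By Lemma \ref{count} applied to $M_8$, the series is not smoothable for general lengths.
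\end{ex}

\section{Lifting divisors on metric graphs}

We now prove Theorem \ref{introlift}. No generality of the nodes is needed here. Let $\overline G$ be the chain $v_0,\dots,v_q$, and let $e_k$ go from $v_{k-1}$ to $v_k$. We put a superscript $k$ on the objects attached to $e_k$, and write $d_k=d_{v_k}$ and $N_k=N_{e_k}$. The sequences in the following proof generalize the lingering lattice paths of \cite{CDPR}.

\begin{prop}\label{construct}
Suppose that $\overline G$ is a chain, that all components are rational, and that $w_0$ has rank at least $r\geq 0$ on $\Gamma$. Then there is a pre-limit $\grd$ such that, for all $e$ and $j$, the spaces $U_j$ and $U'_j$ have the same dimension and all their Pl\"ucker coordinates are nonzero.
\end{prop}

\begin{proof}
For $0\le a<N_k$, the \emph{level of $a$} along $e_k$ is the $j$ with $\deg D^k_j\le a<\deg D^k_{j+1}$. Put $\tau_k(a)=d_k-\deg D'^k_j$ for this $j$.

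\emph{Step 1.} Let $E=\sum\epsilon_kv_k$ be effective of degree at most $r$. Define
\[
h_0(E)=d_0-\epsilon_0,\qquad h_k(E)=\tau_k(h_{k-1}(E))-\epsilon_k.
\]
We claim that all these numbers are defined and nonnegative. Adding $E$ to the $v_0$-reduced divisor equivalent to $w_0-E$ gives an admissible multidegree $w\ge E$. It is obtained from $w_{v_0}$ by twisting $j_k$ times along each $e_k$. Extend $D_j$ and $D'_j$ to all $j\in\mathbb Z$ by the rules $D_{j+1}-D_j=\sum_{i\in I_j}P_i$ and $D'_{j-1}-D'_j=\sum_{i\in I_j}Q_i$. The coefficient of $w$ at $v_k$ is
\begin{equation}\label{coef}
d_k-\deg D'^k_{j_k}-\deg D^{k+1}_{j_{k+1}}\ \ge\ \epsilon_k,
\end{equation}
where the terms that do not exist at the ends of the chain are zero.

If $k$ were the least index with $j_k>b^k$, the coefficient at $v_{k-1}$ would be at most $d_{k-1}-N_k<0$. So $j_k\le b^k$ for all $k$, and symmetrically $j_k\ge0$. We now show by induction that $\deg D^{k+1}_{j_{k+1}}\le h_k(E)\le d_k$. For $k=0$ this is \eqref{coef}. If it holds for $k-1$, then the level of $h_{k-1}(E)$ is at least $j_k$. So $\tau_k(h_{k-1}(E))\ge d_k-\deg D'^k_{j_k}$, and \eqref{coef} gives the statement for $k$. This proves the claim.

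\emph{Step 2.} Define $a^0_l=d_0-r+l$ for $0\le l\le r$, and
\[
a^k_l=\tau_k(a^{k-1}_l)-\#\{l'>l:\ a^{k-1}_{l'}\text{ and }a^{k-1}_l\text{ have the same level}\}.
\]
By induction, $a^k_l=h_k(E)$ for an effective $E$ of degree $r-l$ supported on $v_0,\dots,v_k$. Indeed, let $l^*$ be the largest index for which $a^{k-1}_{l^*}$ has the same level as $a^{k-1}_l$, and add $(l^*-l)v_k$ to the divisor giving $a^{k-1}_{l^*}$. By Step 1, we get $0\le a^k_l\le d_k$.

Each sequence $a^k$ is strictly increasing. This follows by induction from the fact that if $a^{k-1}_l$ has level $j$, then
\begin{equation}\label{position}
\deg D'^k_j\le d_k-a^k_l<\deg D'^k_{j-1}.
\end{equation}
Let $r^k_j$ be the number of $l$ for which $a^{k-1}_l$ has level $j$ along $e_k$.

\emph{Step 3.} Let $\Omega_k$ be the set of $(r+1)$-dimensional $V\subset H^0(Z_{v_k},\mathscr O(d_k))$ such that, for all $j$,
\begin{equation}\label{rich}
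\dim V(-D^{k+1}_j)\ge\sum_{j'\ge j}r^{k+1}_{j'},\qquad \dim V(-D'^k_j)\ge\sum_{j'\le j}r^k_{j'} .
\end{equation}
The two sequences of divisors have disjoint supports on $\mathbb P^1$, so they define transverse flags. Thus $\Omega_k$ is a Richardson variety, and is irreducible if it is nonempty.

List the points $P_i$ of the levels of $e_{k+1}$, with the levels in increasing order. List the points $Q_i$ of the levels of $e_k$, with the levels in decreasing order. The order within each level is arbitrary. At an end of the chain, replace the missing list by copies of an auxiliary point. Let $s_l$ be a section whose divisor consists of the first $a^k_l$ entries of the first list and the first $d_k-a^k_l$ entries of the second.

By \eqref{position}, the span of the $s_l$ satisfies \eqref{rich} with equality. At each level, the leading coefficients of the $s_l$ of that level form a matrix in echelon form. So one Pl\"ucker coordinate of the space of leading coefficients is nonzero. By changing the order within the level, we can make it any prescribed coordinate. Since $\Omega_k$ is irreducible, a general $V_k\in\Omega_k$ has equality in \eqref{rich} and has all these Pl\"ucker coordinates nonzero. The spaces $V_k$ satisfy \eqref{pre}, and $\dim U^k_j=\dim U'^k_j=r^k_j$.
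\end{proof}

\begin{proof}[Proof of Theorem \ref{introlift}]
Let $X$ be a regular smoothing family, and let $D$ be a rational divisor on $\Gamma$ of degree $d$ and rank $r$. All components are rational, so the canonical class of $X_{\overline K}$ specializes to that of $\Gamma$. By Riemann--Roch on the curve and on the graph, we may assume that $d\le g-1$. Rational points of $\Gamma$ lift to $X_{\overline K}$, and the rank can only increase under specialization \cite{Bak}. So the case $r\le0$ is clear, and for $r\geq1$ it suffices to find a lift of rank at least $r$.

After scaling, $D$ is equivalent to an admissible multidegree $w_0$. Take the pre-limit $\grd$ constructed in Proposition \ref{construct}. As $|I_j|\le3$, the subspaces of $\kappa^{I_j}$ of a given dimension with all Pl\"ucker coordinates nonzero form one orbit of the diagonal torus. So $\phi U_j=U'_j$ for some $\phi$. Then \eqref{kernel}, with equality in \eqref{rich}, gives $\dim K_j(\phi)=r+1$. By Lemma \ref{acyclic} and Proposition \ref{oss}, we obtain an Osserman limit $\grd$ for the family $X$.

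A rational curve with at most two groups of marked points is strongly Brill--Noether general \cite[Theorem 3.3]{O2}. For such components, at most three edges and $d$-general lengths, the space of Osserman limit $\grd$s has dimension $\rho$ \cite[Corollary 5.2]{O2}. Theorem \ref{osssmooth} now gives a $\grd$ on $X_{\overline K}$ whose divisor class specializes to that of $D$.
\end{proof}

\begin{rem}
In Example \ref{four}, the divisor $v+v'$ has rank one for all lengths. For general nodes it has no lift of rank one, because such a lift would smooth the unique limit $\mathfrak g^1_2$ of that multidegree. So Theorem \ref{introlift} fails as soon as four edges are allowed.
\end{rem}

\end{document}
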